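\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bydef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\jr}{\langle r\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title{Isolated dislocations in the planar anisotropic Swift-Hohenberg PDE:\\ proofs of existence and of the law of climb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
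In this paper, we prove that the anisotropic Swift-Hohenberg equation on the whole plane has isolated dislocations, that is, striped solutions in which exactly one period of the pattern terminates. The result holds near onset and for arbitrarily weak anisotropy. Specifically, we construct a dislocation at rest, together with dislocations climbing along the stripes at every small speed. The proof is a Newton-Kantorovich argument around the Ginzburg-Landau vortex, in which the approximate inverse is the inverse of the problem at infinity up to compact corrections. Moreover, an exact balance of forces shows that a dislocation is at rest if and only if the surrounding stripes have the wavenumber of least energy. Finally, we prove the logarithmic law relating speed and wavenumber, including its constant, which was derived formally by Bodenschatz, Pesch and Kramer and by Pismen and Rodriguez.
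\end{abstract}

\section{Introduction}

In this paper, we study point defects of striped patterns in the planar anisotropic Swift-Hohenberg (SH) equation
\begin{equation}\label{eq:SH}
u_t=-\Lambda^2u+\partial_2^2u+\mu u-u^3,\qquad \Lambda\bydef 1+\partial_1^2+\beta\partial_2^2,\qquad x\in\R^2,
\end{equation}
where $\beta\ge0$ is fixed and $\mu>0$ is small. If $\beta>0$, a rescaling of $x_2$ turns \eqref{eq:SH} into the classical SH equation with the extra term $\beta^{-1}\partial_2^2u$, so the anisotropy may be as weak as one wishes. Equations of this type model media with a preferred direction, such as nematic liquid crystals undergoing electroconvection \cite{PK,CH}. Stripes, also called rolls, bifurcate at $\mu=0$. Their basic defect is the \emph{dislocation}, a point at which one period of the pattern ends. By \emph{climbing} along the rolls, a dislocation adds or removes a period, and this is one of the main mechanisms by which an extended pattern selects its wavenumber.

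The formal theory goes back to \cite{SZ,PZM,DGP}. For gradient systems, it predicts that a dislocation is at rest exactly when the wavenumber $k$ of the surrounding rolls minimizes their energy. For anisotropic systems near onset, Bodenschatz, Pesch and Kramer \cite{BPK} and Pismen and Rodriguez \cite{PRo} modeled the dislocation by a vortex of the Ginzburg-Landau (GL) equation. They found that its speed $c$ obeys a logarithmic law, which for \eqref{eq:SH} reads
\begin{equation}\label{eq:lawintro}
k-1\approx-\frac c4\,\ln\frac{s_*\sqrt\mu}{|c|},\qquad s_*\approx3.29 .
\end{equation}
We refer to \cite{RSR} for experiments.

Rigorous constructions of defects in such equations have relied on a reduction to one unbounded variable. This is the case for radial patterns \cite{Sch}, grain boundaries and domain walls \cite{HS2,HI} and moving interfaces \cite{HJ}. The work closest to ours is that of Haragus and Scheel \cite{HS}, who found dislocations in an anisotropic SH equation on an infinite \emph{strip}, as traveling or standing waves connecting rolls with two different wavenumbers. The bounded cross-section is what makes a center manifold reduction possible there. On the plane, the weak deformation of stripes by an inhomogeneity was treated in \cite{JS} at the level of the GL equation, and the motion of GL vortices is understood in the limit of vanishing core size \cite{Lin,JeS}. To the best of our knowledge, the existence of a single dislocation on $\R^2$ has remained open for equations of SH type, and so has the justification of the two predictions above.

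We settle these questions for \eqref{eq:SH}. Theorem~\ref{th:existence} provides a dislocation for all small $\mu$ and all speeds $|c|\le s_0\sqrt\mu$, including $c=0$. Theorem~\ref{th:force} is an exact balance of forces, which identifies the wavenumber of a dislocation at rest. Theorem~\ref{th:law} proves \eqref{eq:lawintro} with an error bound and a formula for $s_*$, and shows that all the wavenumbers in an interval of length comparable to $\sqrt\mu$ are attained. The isotropic equation is not covered (see Remark~\ref{rem:scope}).

Our approach originates in the work of Cadiot, Lessard and Nave \cite{CLN,CLN2} on non-radial localized patterns. They remove the Euclidean invariances by reflection symmetries and regard the linearization on $\R^2$ as a compact perturbation of the operator at infinity. They then compose the inverse of the latter with a finite-rank perturbation of the identity, and use the result as an approximate inverse in a Newton-Kantorovich argument. No spatial direction is treated as time, which makes this idea suitable for point defects. Here the information that \cite{CLN} obtains from a numerically inverted matrix comes from the nondegeneracy of the GL vortex, and no computer assistance is needed.

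Several obstacles separate a dislocation from a localized pattern. The state at infinity is a roll with a multivalued phase, and the linearization about it has no spectral gap. Moreover, the limit $c\to0$ is singular, in the manner of the Stokes paradox for planar flows. We therefore let the wave vector of the rolls vary in space, as in \cite{CN}, and add a decaying correction, in the spirit of the far-field/core decompositions of \cite{JS,LS}. The phase perturbation is absorbed in a change of coordinates, as in \cite{DSSS}, and the critical modes are isolated with the filters of \cite{Schn}. The main observation is that the resulting problem closes in the unweighted space $L^{8/5}$, uniformly in $\mu$ and $c$. An exponent below $2$ controls the gradient of the phase, and an exponent above $3/2$ accommodates the wake of a moving defect. The wavenumber is an unknown, and it compensates for the cokernel due to translations along the rolls.

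Section~\ref{sec:setup} introduces the rolls, the vortex and the function spaces. In Section~\ref{sec:NK}, we build the zero finding problem and its approximate inverse, and we estimate the Newton-Kantorovich bounds. The three theorems are stated and proven in Section~\ref{sec:results}. The comparison between the SH and GL equations is carried out in the Appendix.

\section{Set-up of the problem}\label{sec:setup}

We write $\|\cdot\|_q$ for the norm of $L^q=L^q(\R^2)$, $W^{\infty,q}\bydef\bigcap_jW^{j,q}$, $H^\infty\bydef W^{\infty,2}$ and $\langle A,B\rangle\bydef\re\int_{\R^2}A\overline B$. Subscripts $1,2$ on a vector denote its components in the basis $e_1,e_2$. For $y\in\R^2$, we let $r\bydef|y|$ and $\jr\bydef1+r$. Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $\beta$ and on the number of derivatives involved. We fix a smooth radial nonincreasing function $\zeta$ with compact support, equal to $1$ near $0$, and set $\zeta_L\bydef\zeta(\cdot/L)$. By the \emph{multiplier theorem} we mean that of Marcinkiewicz \cite[Chapter IV]{St}: if $|\xi^\alpha\partial^\alpha n(\xi)|\le K$ off the axes for all $\alpha\in\{0,1\}^2$, then $n(-i\nabla)$ has norm at most $C_qK$ on $L^q$, for $1<q<\infty$.

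We look for solutions $u(x_1,x_2-ct)$ of \eqref{eq:SH}, that is, for solutions of
\begin{equation}\label{eq:TW}
\Lambda^2u-\partial_2^2u-c\,\partial_2u-\mu u+u^3=0 .
\end{equation}
Let
\[
\mu=\varepsilon^2,\qquad c=\varepsilon s,\qquad \lambda\bydef\frac2\varepsilon,\qquad X\bydef\Big(\frac{\varepsilon x_1}2,\varepsilon x_2\Big),\qquad u(x)=\frac{2\varepsilon}{\sqrt3}\,w(X).
\]
Throughout, $0<\varepsilon\le\varepsilon_0$ and $|s|\le s_0$, where $\varepsilon_0$ and $s_0$ are small and will be decreased finitely many times. Equation \eqref{eq:TW} becomes
\begin{equation}\label{eq:w}
\mathbb Lw-s\,\partial_2w-w+\tfrac43w^3=0,\qquad \mathbb L\bydef l(-i\nabla),
\end{equation}
where $l(\xi)\bydef\varepsilon^{-2}(1-\varepsilon^2m(\xi))^2+\xi_2^2$ and $m(\xi)\bydef\xi_1^2/4+\beta\xi_2^2$. Notice that
\begin{equation}\label{eq:symbol}
l(\lambda e_1+p)=|p|^2+2\varepsilon p_1m(p)+\varepsilon^2m(p)^2 .
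\end{equation}

\subsection{Rolls and dislocations}

Let $\rho(p)\bydef\sqrt{1-|p|^2}$.

\begin{lemma}\label{lem:rolls}
There exist $U_1(p)$ and $\tilde U(\theta;p)$, smooth in $(\theta,p,\varepsilon)$ for $|p|\le\frac12$ and $0\le\varepsilon\le\varepsilon_0$, such that $U_1=\rho$ at $\varepsilon=0$ and $U(\theta;p)\bydef U_1(p)\cos\theta+\varepsilon^2\tilde U(\theta;p)$ solves
\begin{equation}\label{eq:roll}
l\big(-i(\lambda e_1+p)\partial_\theta\big)U-U+\tfrac43U^3=0 .
\end{equation}
Moreover, $U$ is $2\pi$-periodic in $\theta$, even in $\theta$ and even in $p_2$.
\end{lemma}

\begin{proof}
We look for $\tilde U$ in the closed span of $\cos3\theta,\cos5\theta,\dots$ in $H^4(\R/2\pi\mathbb Z)$. Denoting by $(\cdot)_n$ the coefficient of $\cos n\theta$, equation \eqref{eq:roll} reads
\[
\big(l(\lambda e_1+p)-1\big)U_1+\tfrac43(U^3)_1=0,\qquad \big(\varepsilon^2l(n\lambda e_1+np)-\varepsilon^2\big)\tilde U_n+\tfrac43(U^3)_n=0 .
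\]
This system is polynomial in $(\varepsilon,p)$. At $\varepsilon=0$, it reduces to $U_1^3=\rho(p)^2U_1$ and $(n^2-1)^2\tilde U_n=-\frac13U_1^3\delta_{n,3}$. At the solution with $U_1=\rho(p)$, its derivative is triangular and invertible from $\R\times H^4$ to $\R\times L^2$. The implicit function theorem gives $U$, and local uniqueness gives the evenness in $p_2$. Smoothness in $\theta$ follows from the equation for $\tilde U$.
\end{proof}

For $\kappa=(1+\varepsilon p_1/2,\varepsilon p_2)$, let $u_\kappa\bydef\frac{2\varepsilon}{\sqrt3}U(\cdot\,;p)$. Then $u_\kappa(\kappa\cdot x)$ is a stationary solution of \eqref{eq:SH}, the roll with wave vector $\kappa$. We denote by $E(\kappa)$ the mean value on this roll of the energy density
\[
\mathfrak e(u)\bydef\tfrac12(\Lambda u)^2+\tfrac12(\partial_2u)^2-\tfrac\mu2u^2+\tfrac14u^4,
\]
and we abbreviate $E(k)=E(k,0)$. Testing the equation with $u_\kappa$ shows that $E(\kappa)$ is the mean of $-\frac14u_\kappa^4$. Hence $\varepsilon^{-4}E=-\frac16(1-|p|^2)^2+O(\varepsilon)$ in $C^2$ with respect to $p$. It follows that $E(k)$ is strictly convex for $|k-1|\le\varepsilon/4$ and has a unique critical point there, its minimizer $k_*=1+O(\varepsilon^2)$.

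\begin{definition}\label{def:disl}
Let $|k-1|<\varepsilon/4$. A \emph{dislocation} with wavenumber $k$ and speed $c$ is a smooth solution $u$ of \eqref{eq:TW} on $\R^2$ with the following property. On the exterior $\Omega$ of some disc, there is a smooth phase $\theta:\Omega\to\R/2\pi\mathbb Z$ with winding number one such that
\[
\nabla\theta-ke_1\in L^4(\Omega),\qquad \nabla^2\theta\in H^\infty(\Omega),\qquad u-u_{\nabla\theta}(\theta)\in H^\infty(\Omega).
\]
\end{definition}

In particular, $\nabla\theta\to ke_1$ and $u-u_{ke_1}(\theta)\to0$ as $|x|\to\infty$, uniformly in all directions. The winding number is a property of $u$, since it is the degree of $u-i\partial_1u$ on large circles. Winding number $-1$ is obtained through $(x_2,c)\mapsto(-x_2,-c)$.

\subsection{The Ginzburg-Landau vortex}

Let $e^{i\vartheta}\bydef(y_2-iy_1)/r$, so that $\nabla\vartheta=(-y_2,y_1)/r^2$. The equation $-\Delta V=(1-|V|^2)V$ has a smooth solution $V=f(r)e^{i\vartheta}$ with $f(0)=0$, $f'>0$ and $|1-f|+|f'|\lesssim\jr^{-2}$ (see \cite{HH,CET}). By the differential equation for $f$, all the derivatives of $f$ are $O(r^{-2})$ at infinity. The linearization about $V$ is
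\[
\cL B\bydef-\Delta B-(1-f^2)B+2\re(\overline VB)V .
\]
We use the following result, which can be found in \cite[Chapter 3]{PRi} (see also \cite{dPFK}).

\begin{prop}\label{prop:nondeg}
The bounded solutions of $\cL B=0$ on $\R^2$ are the real linear combinations of $iV$, $\partial_1V$ and $\partial_2V$.
\end{prop}

\subsection{Function spaces}

We work with solutions that are even in $x_1$. Accordingly, a complex function is called \emph{symmetric} if $B(-y_1,y_2)=\overline{B(y)}$. The functions $V$ and $\partial_2V$ are symmetric, whereas $iV$ and $\partial_1V$ satisfy this identity with the opposite sign. We denote by $L^q_{\rm sym}$ the symmetric functions in $L^q$, and by $L^q_{\rm ev}$ the real functions in $L^q$ that are even in $y_1$. All Banach spaces are real.

We fix $q=\frac85$ and $q^*\bydef\frac{2q}{2-q}=8$. When $s=0$, we will also use $q=\frac43$ and $q^*=4$. Let $\cX_s$ be the space of pairs $z=(b,B)$, where $B$ is symmetric and
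\[
b=Qe_1+\nabla\psi,\qquad Q\in\R,\qquad\psi\text{ real and odd in }y_1,
\]
for which
\[
\|z\|_{\cX_s}\bydef|Q|+\|\nabla\psi\|_{q^*}+\|\nabla b\|_{W^{6,q}}+\|sb_2\|_q+\|B\|_{W^{2,q}}<\infty .
\]
By Sobolev's embedding, $\|b\|_{W^{5,\infty}}+\|B\|_\infty\lesssim\|z\|_{\cX_s}$. The field $b$ will correct the wave vector, and $B$ the amplitude. Note that $\psi$ may be unbounded.

\section{Newton-Kantorovich analysis}\label{sec:NK}

\subsection{Construction of the approximate solution}\label{sec:ansatz}

Far from the defect, the phase is governed by the Oseen operator $\Delta+s\partial_2$. Let $K_j$ and $I_j$ be the modified Bessel functions and define
\[
\Gamma_0\bydef\ln r,\qquad \Gamma_s\bydef-e^{-sy_2/2}K_0(|s|r/2)\quad(s\ne0),\qquad n_s\bydef\big(-(\partial_2+s)\Gamma_s,\ \partial_1\Gamma_s\big).
\]
Then $(\Delta+s\partial_2)\Gamma_s=2\pi\delta_0$, so $\operatorname{curl}n_s=2\pi\delta_0$. Moreover, $\dv n_s+s\,n_s\cdot e_2=0$ and $n_0=\nabla\vartheta$. The field $n_s$ is the phase gradient of a moving vortex used in the formal theory \cite{DGP,PRo}. We fix a smooth radial function $\eta$ with integral one, supported in the unit disc, and set
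\[
a\bydef\eta*n_s,\qquad b^s\bydef\eta*(n_s-n_0).
\]
The field $b^s$ is curl-free and $\Gamma_s$ is even in $y_1$, so $b^s=\nabla\psi^s$ with $\psi^s$ odd in $y_1$. By the mean value property, $a=\nabla\vartheta+b^s$ for $r>1$. Furthermore,
\begin{equation}\label{eq:bs}
\dv b^s+sb^s_2=-s\,\eta*\partial_2\vartheta .
\end{equation}

\begin{lemma}\label{lem:oseen}
(a) We have $\|\nabla\Gamma_s-\nabla\Gamma_0\|_{8/3}\lesssim|s|^{1/4}$ and $a\in L^4$. If $s\neq0$, then $\nabla\Gamma_s\in L^{8/5}$.

(b) We have $\|\nabla(n_s-n_0)\|_{8/5}\lesssim|s|^{3/4}$ and, for all $j\ge1$,
\[
\|b^s\|_8+\|\nabla b^s\|_{W^{j,8/5}}+\|sa_2\|_{W^{j,8/5}}\lesssim|s|^{3/4},\qquad |b^s|\lesssim|s\ln|s||,\qquad|\nabla^jb^s|\lesssim|s|\jr^{-1}.
\]
In the first estimate, each function is continuous in $s$ for the corresponding norm.

(c) For $h\in L^q$, we have $\|\nabla\Gamma_s*h\|_{q^*}+\|\nabla(\nabla\Gamma_s*h)\|_q+\|s\,\partial_2\Gamma_s*h\|_q\lesssim\|h\|_q$. For fixed $h$, each function is continuous in $s$ for the corresponding norm.
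\end{lemma}

\begin{proof}
If $\pm s>0$, then $\Gamma_s(y)=\Gamma_{\pm1}(|s|y)$ and $(n_s-n_0)(y)=|s|(n_{\pm1}-n_0)(|s|y)$. Near the origin, the series of $K_0$ gives $\Gamma_{\pm1}=(1+g_1)\ln r+g_2$, with $g_1,g_2$ smooth and $g_1(0)=0$. For $r\le1$, we deduce that
\[
|\nabla\Gamma_{\pm1}-\nabla\Gamma_0|+|n_{\pm1}-n_0|\lesssim1+|\ln r|,\qquad|\nabla(n_{\pm1}-n_0)|\lesssim r^{-1}.
\]
For $r\ge1$, let $d\bydef r\pm y_2$. Since $|\nabla d|^2=2d/r$ and $|\nabla^2d|\lesssim r^{-1}$, the asymptotics of $K_0$ give
\[
|\Gamma_{\pm1}|\lesssim r^{-1/2}e^{-d/2},\qquad|\nabla\Gamma_{\pm1}|+|\nabla^2\Gamma_{\pm1}|\lesssim r^{-1}e^{-d/4}.
\]
The integral of $e^{-d/4}$ over the circle of radius $r$ is $O(r^{1/2})$. Hence, on $\{r\ge1\}$, we have $\Gamma_{\pm1}\in L^t$ for $t>3$ and $\nabla\Gamma_{\pm1},\nabla^2\Gamma_{\pm1}\in L^t$ for $t>\frac32$. Parts (a) and (b) follow by scaling, with the additional derivatives placed on $\eta$. Continuity follows from the strong continuity of dilations if $s\ne0$, and from the estimate itself at $s=0$.

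The same bounds give $|\nabla\Gamma_s|\lesssim r^{-1}$, so the first term in (c) is controlled by the Hardy-Littlewood-Sobolev inequality. Up to constant factors, the other two have the symbols $\xi_j\xi_k/(|\xi|^2-is\xi_2)$ and $s\xi_2/(|\xi|^2-is\xi_2)$. As in the theory of the Oseen equations \cite[Chapter VII]{Ga}, these satisfy the hypothesis of the multiplier theorem uniformly in $s$. They are continuous in $s$ for almost every $\xi$. This gives strong continuity on $L^2$, and then on $L^q$ by interpolation and density. Continuity of the first term follows from Sobolev's inequality.
\end{proof}

\textbf{The amplitude.} Let $\chi$ be smooth and radial, with $\chi=0$ for $r\le10$ and $\chi=1$ for $r\ge11$. Define
\[
\omega\bydef e^{i\psi^s},\qquad\varphi\bydef\vartheta+\psi^s,\qquad B_0\bydef V-\chi\rho(\nabla\vartheta)e^{i\vartheta}\in W^{\infty,q}.
\]
We fix $\tau_0\in(0,1)$ so small that $p\bydef a+b$ satisfies $|p|\le\frac14$ on the support of $\chi$ whenever $\|z\|_{\cX_s}\le2\tau_0$. For such $z$, let
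\[
A\bydef\chi\rho(p)e^{i\varphi}+\omega(B_0+B),\qquad \ell_b\bydef-(\nabla+ib)^2-s(\partial_2+ib_2)-1,\qquad\mathbb G(z)\bydef\overline\omega\,\big(\ell_bA+|A|^2A\big).
\]
Thus $\mathbb G(z)=0$ is the equation for traveling waves of the GL equation, written for $e^{i(Qy_1+\psi)}A$. If $s=0$ and $z=0$, then $A=V$ and $\mathbb G=0$. Using $|p|^2+\rho(p)^2=1$, we find
\begin{equation}\label{eq:Gexp}
\omega\mathbb G=e^{i\varphi}\big[(p-i\nabla)^2-|p|^2-s\partial_2-isp_2\big]\big(\chi\rho(p)\big)+\ell_b\big(\omega(B_0+B)\big)+\big(|A|^2A-\chi\rho(p)^3e^{i\varphi}\big).
\end{equation}

We write $\cO(\delta)$ for a map from the ball $\{\|z\|_{\cX_s}+\|g\|_q\le2\tau_0\}\subset\cX_s\times L^q_{\rm ev}$ to $L^q$ whose $C^2$ norm is $\lesssim\delta$. All such estimates come from one observation. Call \emph{elementary} the product of a coefficient $\gamma(y,b(y))$, where $\gamma$ is bounded together with its derivatives in $b$, and of finitely many bounded affine functions of $(z,g)$, one with values in $L^q$ and the others with values in $L^\infty$. By Leibniz's rule, an elementary term is $\cO(\delta)$, where $\delta$ is the product of the bounds on its factors.

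Once expanded, \eqref{eq:Gexp} is a finite sum of elementary terms. Indeed, each term contains one of the factors
\begin{equation}\label{eq:factors}
\chi^3-\chi,\quad\nabla^j\chi,\quad\nabla^ja,\quad\nabla^jb\quad(j\ge1),\quad sa_2,\quad sb_2,
\end{equation}
or a derivative of order at most two of $B_0+B$. Therefore $\mathbb G=\cO(1)$. For the same reason, the functions
\begin{equation}\label{eq:N}
N\bydef\omega\mathbb G-(1-\Delta)(\omega B)\quad\text{and}\quad A_3\bydef A^3-\chi\rho(p)^3e^{3i\varphi}
\end{equation}
are $\cO(1)$. Their gradients are $\cO(1)$ as well, since $N$ and $A_3$ contain no second derivative of $B$.

\textbf{The change of coordinates.} The phase correction $\Psi\bydef Qy_1+\psi$ is unbounded, so inserting it in the argument of $U$ would not produce a differentiable map. Instead, we introduce new coordinates $y$ through
\begin{equation}\label{eq:coord}
X_1=y_1-\Psi(y)/\lambda,\qquad X_2=y_2 .
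\end{equation}
This is a diffeomorphism of $\R^2$, because $\nabla\Psi=b$ is bounded and $\lambda$ is large. The gradient in $X$ becomes
\[
D\bydef\nabla+\lambda^{-1}\hat b\,\partial_1,\qquad\hat b\bydef\frac b{1-b_1/\lambda},
\]
and \eqref{eq:w} becomes
\begin{equation}\label{eq:wy}
\mathbb L_bw+\tfrac43w^3=0,\qquad\mathbb L_b\bydef l(-iD)-sD_2-1 .
\end{equation}
This equation involves $\Psi$ only through $b$. The phase $\theta\bydef\lambda y_1+\varphi$ satisfies, for $r>1$,
\[
D\theta=\lambda e_1+\hat p,\qquad\hat p\bydef a+(1+a_1/\lambda)\hat b .
\]
Note that $\hat p$ is a smooth function of $(a,b,\varepsilon)$ which equals $p$ at $\varepsilon=0$.

\textbf{The ansatz.} From now on, $\mathbb L$ and all other Fourier multipliers act in the variable $y$. Let $\varpi,\varpi_0$ be smooth radial cutoffs, equal to $1$ near $0$, with $\varpi\varpi_0=\varpi_0$. By \eqref{eq:symbol}, we may take their supports in the unit disc and so small that $l(\lambda e_1+\xi)\ge\frac12|\xi|^2$ when $\varpi(\varepsilon\xi)\ne0$. Let $\Pi$, $\Pi_0$ and $\mathbb S$ be the multipliers with symbols
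\[
\varpi(\varepsilon\xi),\qquad\varpi_0(\varepsilon\xi),\qquad\varpi(\varepsilon\xi)\frac{1+|\xi|^2}{1+l(\lambda e_1+\xi)}.
\]
They preserve symmetric functions, since their symbols are real and even in $\xi_2$. To pass from amplitudes to real functions and back, we use
\[
\cE B\bydef\re(e^{i\lambda y_1}B),\qquad\cP g\bydef2\Pi_0(e^{-i\lambda y_1}g).
\]
Given $(z,g)\in\cX_s\times L^q_{\rm ev}$, we define the function
\begin{equation}\label{eq:ansatz}
w\bydef\chi U(\theta;\hat p)+\cE\big(\omega B_0+\mathbb S(\omega B)\big)+v,\qquad v\bydef\varepsilon^{-1/2}(\mathbb L+1)^{-1}(I-\cE\cP)g ,
\end{equation}
which is even in $y_1$. The approximate solution corresponds to $(z,g)=0$.

\begin{prop}\label{prop:reduction}
Let $w$ be given by \eqref{eq:ansatz}, and define $R=R(z,g)$ by
\begin{equation}\label{eq:R}
\mathbb L_bw+\tfrac43w^3=\cE\Pi\big(\omega\mathbb G(z)\big)+\varepsilon^{-1/2}(I-\cE\cP)g+R .
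\end{equation}
Then $R=\cO(1)$ and $\cP R=\cO(\varepsilon^{1/2})$. This holds for $q=\frac85$, and also for $q=\frac43$ if $s=0$.
\end{prop}

\begin{proof}
See the Appendix.
\end{proof}

\subsection{Newton-Kantorovich approach}

Let $Y\bydef L^q_{\rm sym}\times L^q_{\rm ev}$. We consider the map, with values in $Y$,
\[
\mathbb F(z,g)\bydef\big(\mathbb G(z)+\overline\omega\,\cP R,\ g+\varepsilon^{1/2}R\big).
\]
Suppose that $\mathbb F(z,g)=0$. Since $\Pi\cP=\cP$, the right-hand side of \eqref{eq:R} equals $-\cE\cP R-(I-\cE\cP)R+R=0$, and so $w$ solves \eqref{eq:wy}.

The representation \eqref{eq:ansatz} is redundant, and $D\mathbb F(0)$ need not be injective. We therefore use the criterion of \cite{CLN} with the approximate inverse placed on the right.

\begin{theorem}\label{th:NK}
Let $\mathbb A:Y\to\cX_s\times L^q_{\rm ev}$ be linear and bounded, and let $0<\tau\le\tau_0/\|\mathbb A\|$. Suppose that
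\[
\|\mathbb F(0)\|\le\mathcal Y_0,\qquad\|I-D\mathbb F(0)\mathbb A\|\le\mathcal Z_1,\qquad\big\|\big(D\mathbb F(\mathbb Ah)-D\mathbb F(0)\big)\mathbb A\big\|\le\mathcal Z_2\|h\|
\]
for all $h\in Y$ with $\|h\|\le\tau$. If
\begin{equation}\label{eq:radii}
\tfrac12\mathcal Z_2\tau^2-(1-\mathcal Z_1)\tau+\mathcal Y_0<0\quad\text{and}\quad\mathcal Z_1+\mathcal Z_2\tau<1,
\end{equation}
then $\mathbb F(\mathbb Ah)=0$ for exactly one $h\in Y$ with $\|h\|\le\tau$.
\end{theorem}

\begin{proof}
The map $\mathbb T(h)\bydef h-\mathbb F(\mathbb Ah)$ satisfies $\|\mathbb T(0)\|\le\mathcal Y_0$ and $\|D\mathbb T(h)\|\le\mathcal Z_1+\mathcal Z_2\|h\|$. By \eqref{eq:radii}, it is a contraction of the closed ball of radius $\tau$ into itself.
\end{proof}

\subsection{The operator \boldmath$\mathbb A$\unboldmath}

Let $\mathbb G_0$ be the map $\mathbb G$ for $s=0$, and let $T\bydef D\mathbb G_0(0):\cX_0\to L^q_{\rm sym}$. With $\sigma\bydef-\chi e^{i\vartheta}\nabla\vartheta/\rho(\nabla\vartheta)$, we have
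\begin{equation}\label{eq:T}
T(b,B)=\cL B-i(\dv b)V+\cR b,\qquad\cR b\bydef\cL(\sigma\cdot b)-2ib\cdot\nabla V .
\end{equation}
For $r>11$, the two terms of size $|b|/r$ in $\cR b$ add up to $2f\big(1-f/\rho(\nabla\vartheta)\big)(b\cdot\nabla\vartheta)e^{i\vartheta}$. Consequently,
\begin{equation}\label{eq:cR}
|\cR b|\lesssim\jr^{-2}|b|+\jr^{-1}\big(|\nabla b|+|\nabla^2b|\big).
\end{equation}
The next lemma computes the force exerted on the vortex by a change of wavenumber.

\begin{lemma}\label{lem:force}
For all $(b,B)\in\cX_0$, we have $\langle T(b,B),\partial_2V\rangle=-2\pi Q$.
\end{lemma}

\begin{proof}
The pairing is well defined because $\partial_2V=O(\jr^{-1})$ belongs to $L^{8/3}$. Since $\cL(i\psi V)=-iV\Delta\psi-2i\nabla\psi\cdot\nabla V$, we can write
\[
T(b,B)=\cL Z-2iQ\,\partial_1V,\qquad Z\bydef B+\sigma\cdot b+i\psi V .
\]
Morrey's inequality and $\nabla\psi\in L^8$ give $Z=O(r^{3/4})$ at infinity. As $\cL\partial_2V=0$, the function $\cL(\zeta_L\partial_2V)$ is $O(L^{-3})$ and is supported where $r\lesssim L$. Hence $\langle\cL Z,\zeta_L\partial_2V\rangle\to0$ as $L\to\infty$. Finally, $\re(i\partial_1V\,\overline{\partial_2V})=ff'/r$ has integral $\pi$.
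\end{proof}

The term $sb_2$ is not small in the norm of $\cX_s$, so we keep it in the principal part. Define $T_s(b,B)\bydef T(b,B)-isb_2V$.

\begin{prop}\label{prop:A}
There exist operators $\mathbb A_s:L^{8/5}_{\rm sym}\to\cX_s$ with $\|\mathbb A_s\|\lesssim1$ and $\|I-T_s\mathbb A_s\|\lesssim|s|^{1/5}$. Every $(b,B)$ in the range of $\mathbb A_s$ satisfies $\nabla b\in W^{\infty,8/5}$, and also $\nabla\psi\in L^4$ if $s\ne0$. Moreover, $\mathbb A_0$ remains bounded when each norm is replaced by the sum of its versions for $q=\frac85$ and $q=\frac43$.
\end{prop}

\begin{proof}
\emph{Step 1: the inverse at infinity.} Let $\mathbb J$ be the multiplier with symbol $\zeta(\xi)$. Given $h\in L^q_{\rm sym}$, write $\overline Vh=h_1+ih_2$ with $h_1,h_2$ real. Then $h_1$ is even and $h_2$ is odd in $y_1$. The functions
\[
B_1\bydef(2-\Delta)^{-1}h_1,\qquad B_2\bydef(-\Delta)^{-1}(I-\mathbb J)h_2,\qquad B_3\bydef(1-\Delta)^{-1}h
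\]
have norm $\lesssim\|h\|_q$ in $W^{2,q}$. We define $\mathbb M_sh\bydef(b,B)$ by
\[
b\bydef-\frac1{2\pi}\nabla\Gamma_s*\mathbb Jh_2,\qquad B\bydef V(B_1+iB_2)+(1-f^2)B_3 .
\]
By Lemma~\ref{lem:oseen}(c), $\mathbb M_s:L^q_{\rm sym}\to\cX_s$ is uniformly bounded and $\nabla b\in W^{\infty,q}$. If $s\ne0$, Young's inequality gives $b\in L^{8/5}*L^{8/5}\subset L^4$. Now $\dv b+sb_2=-\mathbb Jh_2$, and
\[
\cL\big(V(B_1+iB_2)\big)=V\big(h_1+i(I-\mathbb J)h_2\big)-2\nabla V\cdot\nabla(B_1+iB_2)-2(1-f^2)VB_1 .
\]
Similarly, $\cL((1-f^2)B_3)-(1-f^2)h$ is a first-order expression in $B_3$ whose coefficients vanish at infinity. Since $V(h_1+ih_2)+(1-f^2)h=h$, we obtain
\[
T_s\mathbb M_s=I+\mathbb K_s .
\]
Here $\mathbb K_sh$ is the sum of $\cR b$ and of a first-order expression in $B_1,B_2,B_3$, independent of $s$, whose coefficients vanish at infinity. By \eqref{eq:cR} and Rellich's theorem, $\mathbb K_s$ is compact on $L^q_{\rm sym}$.

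Let $b'$ be the difference between the fields $b$ for the values $s$ and $0$. Lemma~\ref{lem:oseen} gives $\|b'\|_{W^{2,\infty}}\lesssim|s|^{1/4}\|h\|_{8/5}$ and $\|\nabla b'\|_{W^{1,8/5}}\lesssim\|h\|_{8/5}$. We use the first bound for the first term of \eqref{eq:cR}, and we split the second term at $r=L\bydef|s|^{-1/5}$. This yields
\begin{equation}\label{eq:Ks}
\|\mathbb K_s-\mathbb K_0\|\lesssim|s|^{1/4}L^{1/4}+L^{-1}\lesssim|s|^{1/5}.
\end{equation}

\emph{Step 2: the finite-rank correction.} Let $\mathcal D$ be the space of pairs $(Qe_1,B)$ with $B\in C_c^\infty$ symmetric. We claim that $T\mathcal D$ is dense in $L^{8/5}_{\rm sym}$. Let $Z\in L^{8/3}_{\rm sym}$ annihilate it. Taking $Q=0$ gives $\cL Z=0$, so $Z\in W^{2,8/3}\subset L^\infty$. By Proposition~\ref{prop:nondeg} and symmetry, $Z$ is a multiple of $\partial_2V$. Lemma~\ref{lem:force} with $Q=1$ then forces $Z=0$, which proves the claim.

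The operator $I+\mathbb K_0$ is Fredholm of index zero. By the claim, $T$ maps some finite-dimensional subspace $\mathcal D_0\subset\mathcal D$ isomorphically onto a complement of its range. Let $\mathbb W$ be a bounded projection onto $\ker(I+\mathbb K_0)$ followed by an isomorphism onto $\mathcal D_0$. Then $I+\mathbb K_0+T\mathbb W$ is injective, hence invertible. We define
\begin{equation}\label{eq:A}
\mathbb B\bydef(I+\mathbb K_0+T\mathbb W)^{-1},\qquad\mathbb A_s\bydef(\mathbb M_s+\mathbb W)\mathbb B .
\end{equation}
As $T_s=T$ on $\mathcal D$, we have $T_s\mathbb A_s=I+(\mathbb K_s-\mathbb K_0)\mathbb B$, and \eqref{eq:Ks} gives the desired estimate.

Finally, Step 1 applies with $q=\frac43$ when $s=0$, and $T\mathcal D\subset L^{4/3}$. Thus $\mathbb K_0+T\mathbb W$ is compact on $L^{4/3}_{\rm sym}\cap L^{8/5}_{\rm sym}$. The operator $I+\mathbb K_0+T\mathbb W$ is still injective on this smaller space, so $\mathbb B$ is bounded on it.
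\end{proof}

The approximate inverse in Theorem~\ref{th:NK} is $\mathbb A(h,g)\bydef(\mathbb A_sh,g)$. Formula \eqref{eq:A} is the counterpart of the factorization $\mathbb A=\mathbb L^{-1}\mathbb B$ of \cite{CLN}.

\subsection{Computation of the bounds}

\begin{lemma}\label{lem:expansion}
Let $G^s\bydef T(b^s,0)-s(\partial_2V+ib^s_2V)$. Then $\|G^s\|_q\lesssim|s\ln|s||$. Moreover, for $\|z\|_{\cX_s}\le\tau_0$,
\[
\mathbb G(z)=G^s+T_sz+\mathcal N(z),\qquad\|\mathcal N(z)\|_q\lesssim\big(|s|^{3/4}+\|z\|_{\cX_s}\big)^2,\qquad\|D\mathcal N(0)\|\lesssim|s|^{3/4}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bs} and \eqref{eq:T}, we have $G^s=\cR b^s+s\big(i(\eta*\partial_2\vartheta)V-\partial_2V\big)$. The last bracket equals $-e^{i\vartheta}\partial_2f$ for $r>1$, so it belongs to $L^q$. The pointwise bounds of Lemma~\ref{lem:oseen}(b) and \eqref{eq:cR} give $|\cR b^s|\lesssim|s\ln|s||\,\jr^{-2}$. This proves the first estimate.

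Next, $\overline\omega(\nabla+ib)\omega=\nabla+i(b^s+b)$. Hence $\mathbb G(z)=\mathbb G_0(b^s+b,B)-H$, where
\[
H\bydef is(a_2+b_2)\chi\rho(p)e^{i\vartheta}+se^{i\vartheta}\partial_2\big(\chi\rho(p)\big)+s(\partial_2+ib_2^s+ib_2)(B_0+B).
\]
We have $\mathbb G_0(0)=0$, $\mathbb G_0=\cO(1)$ and $\|(b^s,0)\|_{\cX_0}\lesssim|s|^{3/4}$. By Taylor's formula, $\mathbb G_0(b^s+b,B)-T(b^s+b,B)$ satisfies the bounds claimed for $\mathcal N$.

If $\rho(p)$ is replaced by $\rho(\nabla\vartheta)$ and $B$ by $0$, then $H$ becomes $s\partial_2V+is(b_2^s+b_2)V$. In the first term of $H$, the error is the product of $s(a_2+b_2)\in L^q$ and $\chi(\rho(p)-\rho(\nabla\vartheta))\in L^\infty$, and both have norm $\lesssim|s|^{3/4}+\|z\|_{\cX_s}$. In the other two terms, the error is $s$ times an $\cO(1)$ function of $(b^s+b,B)\in\cX_0$ that vanishes at the origin. These errors satisfy the bounds claimed for $\mathcal N$ as well.
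\end{proof}

\begin{lemma}\label{lem:bounds}
Let $\delta\bydef|s\ln|s||+\varepsilon^{1/2}$. In Theorem~\ref{th:NK}, one can take
\[
\mathcal Y_0\lesssim\delta,\qquad\mathcal Z_1\lesssim|s|^{1/5}+\varepsilon^{1/2},\qquad\mathcal Z_2\lesssim1 .
\]
If $s=0$, the same holds for the sum of the norms with $q=\frac85$ and $q=\frac43$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:reduction} gives $\mathbb F(z,g)=(\mathbb G(z),g)+\cO(\varepsilon^{1/2})$. The bound $\mathcal Z_2$ follows from $\mathbb G=\cO(1)$ and $\|\mathbb A\|\lesssim1$. The other two follow from Lemma~\ref{lem:expansion} and Proposition~\ref{prop:A}. For the last statement, we argue in the same way, using $\mathbb G_0(0)=0$ and $T\mathbb A_0=I$.
\end{proof}

\section{Proofs of existence and of the law of climb}\label{sec:results}

Recall that $\beta\ge0$ is arbitrary, $\mu=\varepsilon^2$, $c=\varepsilon s$ and $X=(\varepsilon x_1/2,\varepsilon x_2)$. Expressions such as $s\ln|s|$ are understood to vanish at $s=0$.

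\begin{theorem}[\bf Existence of dislocations]\label{th:existence}
There exist $\varepsilon_0,s_0>0$ such that, for all $0<\varepsilon\le\varepsilon_0$ and $|c|\le s_0\varepsilon$, equation \eqref{eq:SH} has a dislocation $u$ with speed $c$ which is even in $x_1$. Its wavenumber $k(c)$ depends continuously on $c$. Moreover, there is a smooth function $\Phi:\R^2\to\R$ such that
\[
\sup_{x\in\R^2}\Big|\frac{\sqrt3}{2\varepsilon}\,u(x)-\re\big(V(X)e^{i(x_1+\Phi(X))}\big)\Big|+\|\nabla\Phi\|_\infty\lesssim|s\ln|s||+\varepsilon^{1/2}.
\]
\end{theorem}

\begin{proof}
\emph{Existence.} We apply Lemma~\ref{lem:bounds}. Fix $\tau_1>0$, independent of $\varepsilon$ and $s$, with $\tau_1\|\mathbb A\|\le\tau_0$ and $\mathcal Z_2\tau_1\le\frac14$. For small $\varepsilon_0$ and $s_0$, we have $\mathcal Z_1\le\frac12$ and $0<4\mathcal Y_0\le\tau_1$, so \eqref{eq:radii} holds for all $\tau\in[4\mathcal Y_0,\tau_1]$. By Theorem~\ref{th:NK}, $\mathbb F\circ\mathbb A$ has a unique zero in the ball of radius $\tau_1$. Its image $(z,g)$ under $\mathbb A$ satisfies
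\begin{equation}\label{eq:size}
\|z\|_{\cX_s}+\|g\|_q\lesssim\delta .
\end{equation}
Through \eqref{eq:ansatz} and \eqref{eq:coord}, we obtain a bounded solution $u$ of \eqref{eq:TW} in the sense of distributions.

\emph{Behavior at infinity.} We first check that $\nabla\psi\in L^4$. For $s\ne0$, this is part of Proposition~\ref{prop:A}. For $s=0$, we repeat the argument with the summed norms. This gives a zero of norm $O(\varepsilon^{1/2})$, which coincides with the previous one by uniqueness, and $q^*=4$ when $q=\frac43$.

Now regard $\theta=\lambda y_1+\varphi$ as a function of $x$. It has winding number one, since $x\mapsto y$ is an orientation-preserving diffeomorphism, and $\nabla_x\theta=(1+\varepsilon\hat p_1/2,\varepsilon\hat p_2)$. We know that $a,\nabla\psi\in L^4$ and $\nabla a,\nabla b\in W^{\infty,q}\subset H^\infty$. Hence $\theta$ has the properties required in Definition~\ref{def:disl}, with
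\begin{equation}\label{eq:k}
k=(1-\varepsilon Q/2)^{-1}.
\end{equation}
The difference $\tilde u\bydef u-\chi(y)u_{\nabla\theta}(\theta)$ belongs to $W^{2,q}\subset H^1\cap L^\infty$, by \eqref{eq:S} and \eqref{eq:v} below. It solves
\[
(\Lambda^2-\partial_2^2+1)\tilde u=c\,\partial_2\tilde u+P(x,\tilde u)-F_0 .
\]
Here $P$ is a polynomial in $\tilde u$ without constant term, whose coefficients are bounded with all their derivatives, and $F_0$ is the residual of $\chi u_{\nabla\theta}(\theta)$ in \eqref{eq:TW}. By \eqref{eq:roll}, every term of $F_0$ contains one of the factors \eqref{eq:factors}, so $F_0\in H^\infty$. The symbol on the left is $\gtrsim1+|\xi|^2$ and $H^j\cap L^\infty$ is an algebra. Therefore $\tilde u\in H^j$ implies $\tilde u\in H^{j+1}$ for all $j\ge1$, and $u$ is a dislocation.

\emph{The estimate.} By \eqref{eq:size}, Lemma~\ref{lem:oseen}(b), \eqref{eq:S} and \eqref{eq:v}, we have $\|w-\cE(\omega V)\|_\infty\lesssim\delta$. Since $\lambda y_1=x_1+\Psi(y)$, we can write $\cE(\omega V)=\re(V(y)e^{i(x_1+\Phi(X))})$ with $\Phi(X)\bydef\Psi(y)+\psi^s(y)$, and $|\nabla\Phi|\lesssim\delta$. Finally, $|y-X|\lesssim\varepsilon|y|$ and $|\nabla V|\lesssim\jr^{-1}$, so $|V(y)-V(X)|\lesssim\varepsilon$.

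\emph{Continuity.} The maps $\mathbb T$ are uniform contractions on a ball of $Y$ that does not depend on $s$. It suffices to show that $\mathbb F\circ\mathbb A$ is continuous in $s$ at each point of this ball. By \eqref{eq:Gexp} and the Appendix, this map is built from finitely many elementary terms, fixed Fourier multipliers and multiplications by $\omega^{\pm1}$. When $s$ converges, Lemma~\ref{lem:oseen} shows that $\omega$ and the coefficients converge pointwise and boundedly, while the other factors converge in norm. Dominated convergence gives the claim. By \eqref{eq:A}, $Q$ is a fixed bounded linear functional of the fixed point. Hence $Q$ and $k$ are continuous in $s$.
\end{proof}

The next identity applies to every dislocation, and not only to those just constructed. It is a rigorous version of the formal energy argument of \cite{SZ,PZM}.

\begin{theorem}[\bf Balance of forces]\label{th:force}
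Let $u$ be a dislocation with wavenumber $k$ and speed $c$. If $c=0$, then $k=k_*$. If $c\ne0$, then $\partial_2u\in L^2$ and
\[
c\int_{\R^2}(\partial_2u)^2\,dx=-2\pi E'(k).
\]
In particular, $u$ is at rest if and only if $k=k_*$. Otherwise, $c$ and $k-k_*$ have opposite signs.
\end{theorem}

\begin{proof}
Let $\nabla_\beta\bydef(\partial_1,\beta\partial_2)$ and
\[
\mathcal S\bydef\big(\mathfrak e(u)-(\partial_2u)^2\big)e_2-\Lambda u\,\nabla_\beta\partial_2u+\partial_2u\,\nabla_\beta\Lambda u .
\]
A direct computation using \eqref{eq:TW} gives $\dv\mathcal S=c(\partial_2u)^2$. Hence
\begin{equation}\label{eq:flux}
c\int\zeta_L(\partial_2u)^2=-\int\nabla\zeta_L\cdot\mathcal S .
\end{equation}
On the roll $u_\kappa(\kappa\cdot x)$, the field $\mathcal S$ is a periodic function $\mathcal S_0(\theta;\kappa)$ of $\theta=\kappa\cdot x$. Denote the mean in $\theta$ by $[\,\cdot\,]$, and let $W\bydef u_\kappa+(\kappa_1^2+\beta\kappa_2^2)u_\kappa''$. The profile $u_\kappa$ is a critical point of the mean energy at fixed $\kappa$, so only the explicit dependence on $\kappa$ contributes to $\nabla E$. This gives
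\[
\nabla E(\kappa)=2[Wu_\kappa'']\,(\kappa_1,\beta\kappa_2)+\kappa_2[(u_\kappa')^2]\,e_2 .
\]
After one integration by parts in $\theta$, we deduce that $[\mathcal S_0]=E(\kappa)e_2-\kappa_2\nabla E(\kappa)$. As $E$ is even in $\kappa_2$,
\[
[\mathcal S_0]=E(k)e_2+E'(k)(-\kappa_2,\kappa_1-k)+O(|\kappa-ke_1|^2).
\]
We also write $\mathcal S_0-[\mathcal S_0]=\kappa_1^2\,\partial_\theta^2\Sigma(\theta;\kappa)$, with $\Sigma$ smooth and periodic in $\theta$.

By Definition~\ref{def:disl}, the functions $\mathcal S-\mathcal S_0(\theta;\nabla\theta)$, $|\nabla\theta-ke_1|^2$, $\nabla^2\theta$ and $\nabla^3\theta$ belong to $L^2(\Omega)\cap L^\infty(\Omega)$. Consequently,
\[
\mathcal S=\big(E(k)-kE'(k)\big)e_2+E'(k)(-\partial_2\theta,\partial_1\theta)+\partial_1^2\big(\Sigma(\theta;\nabla\theta)\big)+\mathcal S_1,\qquad\mathcal S_1\in L^2(\Omega).
\]
We insert this in \eqref{eq:flux} and let $L\to\infty$. The constant vector does not contribute. The term with $\Sigma$ is of order $L^{-1}$ after two integrations by parts. The term $\mathcal S_1$ contributes $o(1)$, because $\|\nabla\zeta_L\|_2$ is constant and the support of $\nabla\zeta_L$ escapes to infinity. Finally, the outward flux of $(-\partial_2\theta,\partial_1\theta)$ through any large circle is $-2\pi$. Thus the right-hand side of \eqref{eq:flux} tends to $-2\pi E'(k)$.

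If $c=0$, we get $E'(k)=0$, so $k=k_*$. If $c\ne0$, monotone convergence gives the identity. Its left-hand side is not zero, since $u-i\partial_1u$ would have degree zero if $u$ did not depend on $x_2$. The statement on signs follows from the strict convexity of $E$.
\end{proof}

\begin{theorem}[\bf The law of climb]\label{th:law}
Let $\gamma_E$ be Euler's constant and define $s_*>0$ by
\[
\ln s_*\bydef\ln4+\tfrac12-\gamma_E+\int_0^\infty\big(rf'(r)^2-2f(r)f'(r)\ln r\big)\,dr .
\]
The dislocations of Theorem~\ref{th:existence} satisfy
\begin{equation}\label{eq:law}
\frac{k(c)-1}\varepsilon=-\frac s4\ln\frac{s_*}{|s|}+O\big(|s|^{6/5}+\varepsilon^{1/2}\big).
\end{equation}
Moreover, there is $d_0>0$ such that, for all small $\varepsilon$, every $k$ with $|k-k_*|\le d_0\varepsilon$ is the wavenumber of one of them.
\end{theorem}

\begin{proof}
At the zero of $\mathbb F$, we have $\|\mathbb G(z)\|_q=\|\cP R\|_q\lesssim\varepsilon^{1/2}$. We pair the expansion of Lemma~\ref{lem:expansion} with $\partial_2V\in L^{8/3}$. Lemma~\ref{lem:force}, applied to $(b^s+b,B)$, and \eqref{eq:size} give
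\begin{equation}\label{eq:Q}
2\pi Q=-sJ(s)-\langle isb_2V,\partial_2V\rangle+O\big(|s|^{3/2}+\varepsilon^{1/2}\big),\qquad J(s)\bydef\langle\partial_2V+ib_2^sV,\partial_2V\rangle .
\end{equation}
If $s=0$, the first two terms on the right are absent, so assume that $s\ne0$. Splitting the integral at $r=1/|s|$, we get
\[
|\langle isb_2V,\partial_2V\rangle|\lesssim|s|\,\|b_2\|_8\,\|r^{-1}\|_{L^{8/7}(r<1/|s|)}+\|sb_2\|_{8/5}\,\|r^{-1}\|_{L^{8/3}(r>1/|s|)}\lesssim|s|^{1/4}\delta .
\]
Next, $J(s)=\int(\partial_2f)^2+f^2\partial_2\vartheta\,(\partial_2\vartheta+b_2^s)$. By Lemma~\ref{lem:oseen}(b),
\[
\|\partial_2\vartheta+b_2^s-\partial_1\Gamma_s\|_{8/5}\lesssim\|\nabla(n_s-n_0)\|_{8/5}\lesssim|s|^{3/4}.
\]
Let $(r,\phi)$ be polar coordinates and $t\bydef|s|r/2$. Then $\partial_2\vartheta=r^{-1}\cos\phi$ and $\partial_1\Gamma_s=\frac{|s|}2e^{\mp t\sin\phi}K_1(t)\cos\phi$. Using $\int_0^{2\pi}e^{\mp t\sin\phi}\cos^2\phi\,d\phi=2\pi I_1(t)/t$, we obtain
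\[
\frac{J(s)}\pi=\int_0^\infty rf'^2\,dr+2\int_0^\infty f^2I_1(t)K_1(t)\frac{dr}r+O(|s|^{3/4}).
\]
The function $\Theta\bydef I_0K_0+I_1K_1$ vanishes at infinity, and the recurrence relations give $\Theta'(t)=-2I_1(t)K_1(t)/t$. The second term therefore equals $\int_0^\infty2ff'\,\Theta(|s|r/2)\,dr$. The series of the Bessel functions show that
\[
\big|\Theta(t)-\ln(2/t)+\gamma_E-\tfrac12\big|\lesssim t
\]
for $t\le1$, and this bound is clear for $t\ge1$. Since $\int_0^\infty2ff'\,dr=1$ and $\int_0^\infty2ff'r\,dr=\int_0^\infty(1-f^2)\,dr<\infty$, we conclude that
\[
J(s)=\pi\ln(s_*/|s|)+O(|s|^{3/4}).
\]
Inserting these estimates in \eqref{eq:Q} yields $2Q=-s\ln(s_*/|s|)+O(|s|^{6/5}+\varepsilon^{1/2})$. Then \eqref{eq:law} follows from \eqref{eq:k}.

For the last statement, we decrease first $s_0$ and then $\varepsilon_0$. By \eqref{eq:law} and $k_*=1+O(\varepsilon^2)$, we may ensure that $k(s_0\varepsilon)\le k_*-s_0\varepsilon$ and $k(-s_0\varepsilon)\ge k_*+s_0\varepsilon$. The continuity of $k$ gives the result with $d_0=s_0$.
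\end{proof}

\begin{remark}
The same proofs apply to the equation $\mathbb G(z)=0$, with $R$ and all the terms in $\varepsilon$ removed. They produce a traveling vortex $A(y_1,y_2-st)$ of the equation $A_t=\Delta A+A-|A|^2A$ on $\R^2$. Its phase gradient tends to $Qe_1$ at infinity, where $2Q=-s\ln(s_*/|s|)+O(|s|^{6/5})$. This is the form in which the law appears in \cite{BPK,PRo}. The numerical value $s_*\approx3.29$ is taken from these works and is not used here.
\end{remark}

\begin{remark}\label{rem:scope}
Estimate \eqref{eq:law} resolves the constant $s_*$ when $\varepsilon^{1/2}\ll|s|\ll1$, while Theorem~\ref{th:force} is exact at all speeds. The thresholds $\varepsilon_0$ and $s_0$ may depend on $\beta$. For the isotropic SH equation, the amplitude equation is no longer the GL equation and the phase diffusion along the optimal rolls degenerates, so our proof does not apply. We also make no claim on the stability of the dislocations.
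\end{remark}

\section{Appendix: Proof of Proposition \ref{prop:reduction}}

We insert the three parts of \eqref{eq:ansatz} in \eqref{eq:wy} one at a time. Each error below is a finite sum of elementary terms, possibly composed with Fourier multipliers, so its $C^2$ norm is read off from the bounds on its factors.

\subsection{Bounds on the multipliers}

Let $n$ be the symbol of $\mathbb S$. By \eqref{eq:symbol} and the choice of $\varpi$, the symbols $(\varepsilon\xi)^\alpha n(\xi)$ and $\varepsilon^{-1}(1+|\xi|^2)^{-1/2}(n(\xi)-1)$ satisfy the hypothesis of the multiplier theorem uniformly in $\varepsilon$. Hence, for $j=0,1,2$ and $Z\in W^{2,q}$,
\begin{equation}\label{eq:S}
\|(\varepsilon\nabla)^j\mathbb SZ\|_{W^{2,q}}+\varepsilon^{-1}\|(\mathbb S-I)Z\|_{W^{1,q}}\lesssim\|Z\|_{W^{2,q}},\qquad(\mathbb L+1)\cE\mathbb SZ=\cE\Pi(1-\Delta)Z .
\end{equation}
The symbols $1-\varpi(\varepsilon\xi)$ and $\varpi_0(\varepsilon\xi+2je_1)$, with $j\in\{2,-4\}$, are supported where $|\varepsilon\xi|\gtrsim1$. For these values of $j$, it follows that
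\begin{equation}\label{eq:high}
\|(I-\Pi)Z\|_q+\|\Pi_0(e^{ij\lambda y_1}Z)\|_q\lesssim\varepsilon\|\nabla Z\|_q .
\end{equation}
In the variable $\nu=\varepsilon\xi$, the map $g\mapsto v$ has the symbol
\[
\varepsilon^{3/2}\,\frac{1-\varpi_0(\nu-2e_1)-\varpi_0(\nu+2e_1)}{(1-m(\nu))^2+\nu_2^2+\varepsilon^2}.
\]
On the support of the numerator, the denominator is comparable to $1+m(\nu)^2+\nu_2^2$. Let $\mathcal I$ be the set of multi-indices with $|\alpha|\le4$ if $\beta>0$, and with $\alpha_1+2\alpha_2\le4$ if $\beta=0$. The multiplier theorem and the embedding $W^{2,q}\subset L^\infty$ in the variable $y/\varepsilon$ give
\begin{equation}\label{eq:v}
\sum_{\alpha\in\mathcal I}\|(\varepsilon\partial)^\alpha v\|_q\lesssim\varepsilon^{3/2}\|g\|_q,\qquad\|v\|_\infty\lesssim\varepsilon^{3/2-2/q}\|g\|_q\le\|g\|_q .
\end{equation}

\subsection{The linear terms}

\emph{The term $v$.} We have $\varepsilon D=\varepsilon\nabla+\frac\varepsilon2\hat b\,(\varepsilon\partial_1)$, and $\varepsilon^2l(-iD)$ is a fixed polynomial in $\varepsilon D$. Therefore
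\[
\mathbb L_b-(\mathbb L+1)=\varepsilon^{-1}\sum_{\alpha\in\mathcal I}\gamma_\alpha\,(\varepsilon\partial)^\alpha,
\]
where the coefficients $\gamma_\alpha$ are smooth in $(b,\varepsilon,s)$ and polynomial in the derivatives of $b$ of order at most three. By \eqref{eq:v},
\begin{equation}\label{eq:step1}
\mathbb L_bv=\varepsilon^{-1/2}(I-\cE\cP)g+\cO(\varepsilon^{1/2}).
\end{equation}

\emph{The modulated terms.} For any $Z$, we have $l(-iD)\cE Z=\cE\,l(\lambda e_1+\hat b-iD)Z$. The operator $\hat b-iD$ differs from $b-i\nabla$ by $\varepsilon$ times a first-order operator with bounded coefficients. Expanding \eqref{eq:symbol}, we find
\[
\big(\mathbb L_b-(\mathbb L+1)\big)\cE Z=\cE\Big[\big(\ell_b-(1-\Delta)\big)Z+\varepsilon P_2Z+\varepsilon^2P_3Z+\varepsilon^3P_4Z\Big],
\]
where $P_j$ is a differential operator of order $j$ with coefficients of the same type as $\gamma_\alpha$. The operator $\ell_b-(1-\Delta)$ has order one.

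We first take $Z=\omega B_0$. It is bounded in $W^{4,q}$, so $(\mathbb L+1)\cE Z=\cE(1-\Delta)Z+\cO(\varepsilon)$ by \eqref{eq:symbol}. We then take $Z=\mathbb S(\omega B)$ and apply \eqref{eq:S}. Adding the two results gives
\begin{equation}\label{eq:step2}
\mathbb L_b\,\cE\big(\omega B_0+\mathbb S(\omega B)\big)=\cE\,\ell_b\big(\omega(B_0+B)\big)-\cE(I-\Pi)(1-\Delta)(\omega B)+\cO(\varepsilon).
\end{equation}

\emph{The rolls.} On a function of $\theta$ and $y$, the operator $D$ acts as $(\lambda e_1+\hat p)\partial_\theta$ plus the derivative $D$ taken at fixed $\theta$. In $(l(-iD)-1)(\chi U)$, the terms with no derivative of the second kind add up to $-\frac43\chi U^3$, by \eqref{eq:roll}. Every other term contains a derivative of $\chi$, $a$ or $b$, and is therefore elementary.

Consider these other terms for the part $\varepsilon^2\chi\tilde U$. Since $\varepsilon^2l(-iD)$ is a polynomial in $\varepsilon D$ and $\varepsilon\lambda=2$, each of them carries a factor $\varepsilon$. For the part $\chi U_1\cos\theta$, they add up to the real part of
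\[
e^{i\theta}\big[l(\lambda e_1+\hat p-iD)-l(\lambda e_1+\hat p)\big]\big(\chi U_1(\hat p)\big).
\]
By \eqref{eq:symbol}, the expression multiplying $e^{i\theta}$ is smooth in $\varepsilon$. Up to $\cO(\varepsilon)$, it equals its value at $\varepsilon=0$, namely $[(p-i\nabla)^2-|p|^2](\chi\rho(p))$.

It remains to consider $sD_2(\chi U)$. It consists of $s\hat p_2\chi\,\partial_\theta U$ and of terms containing a derivative of $\chi$, $a$ or $b$. Since
\[
s\hat p_2=sa_2+sb_2\,\frac{1+a_1/\lambda}{1-b_1/\lambda},
\]
all these terms are elementary, and $sD_2(\chi U)=\re\big(e^{i\theta}(s\partial_2+isp_2)(\chi\rho(p))\big)+\cO(\varepsilon)$. Altogether,
\begin{equation}\label{eq:step3}
\mathbb L_b(\chi U)=-\tfrac43\chi U^3+\cE\Big(e^{i\varphi}\big[(p-i\nabla)^2-|p|^2-s\partial_2-isp_2\big]\big(\chi\rho(p)\big)\Big)+\cO(\varepsilon).
\end{equation}

\subsection{The cubic term and conclusion}

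Let $\tilde w\bydef w-\chi U$. Then
\[
w^3-\chi U^3=(\chi^3-\chi)U^3+3\chi^2U^2\tilde w+3\chi U\tilde w^2+\tilde w^3,
\]
and each term has a factor in $L^q$. The coefficient $U(\theta;\hat p)-\rho(p)\cos\theta$ is $O(\varepsilon)$, together with its derivatives in $b$. By \eqref{eq:S} and \eqref{eq:v}, the linear map
\[
(z,g)\mapsto\tilde w-\cE\big(\omega(B_0+B)\big)=\cE(\mathbb S-I)(\omega B)+v
\]
has norm $O(\varepsilon)$ into $L^q$ and $O(1)$ into $L^\infty$. Hence $w^3-\chi U^3=(\cE A)^3-\chi(\rho(p)\cos\theta)^3+\cO(\varepsilon)$. Using $\frac43(\cE Z)^3=\cE(|Z|^2Z)+\frac13\re(e^{3i\lambda y_1}Z^3)$, we get
\begin{equation}\label{eq:step4}
\tfrac43(w^3-\chi U^3)=\cE\big(|A|^2A-\chi\rho(p)^3e^{i\varphi}\big)+\tfrac13\re(e^{3i\lambda y_1}A_3)+\cO(\varepsilon).
\end{equation}
We add \eqref{eq:step1}, \eqref{eq:step2}, \eqref{eq:step3} and \eqref{eq:step4}, and compare the sum with \eqref{eq:Gexp} and \eqref{eq:R}. With $N$ and $A_3$ as in \eqref{eq:N}, this gives
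\[
R=\cE(I-\Pi)N+\tfrac13\re(e^{3i\lambda y_1}A_3)+\cO(\varepsilon^{1/2}).
\]
The first term is $\cO(\varepsilon)$ by \eqref{eq:high}. The second one is $\cO(1)$, and its image under $\cP$ is
\[
\tfrac13\Pi_0\big(e^{2i\lambda y_1}A_3+e^{-4i\lambda y_1}\overline{A_3}\big),
\]
which is $\cO(\varepsilon)$ by \eqref{eq:high}. Since $\cP$ is uniformly bounded on $L^q$, we conclude that $R=\cO(1)$ and $\cP R=\cO(\varepsilon^{1/2})$. \qed

\end{document}
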